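\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Lipschitz regularity of almost minimizers]{Lipschitz regularity of sign-changing almost minimizers for the $p$-Laplace operator under the optimal Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $p\in(1,\infty)$, the almost minimizers of
$$\int_\Omega\big(|\nabla u|^p+F(x,u)\big)\,dx$$
are locally Lipschitz when $F$ is either an arbitrary bounded Borel function of $u$ alone, or a two-phase Bernoulli potential with bounded measurable weights. No sign is imposed on $u$. The gauge $\omega$ is only required to satisfy $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$, and for concave gauges this condition is also necessary.
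\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the optimal regularity of almost minimizers in nonlinear free boundary problems of Bernoulli type. The energy in these problems is a Dirichlet-type integral plus a bounded term that jumps when the unknown crosses a level. Such energies describe jets and cavities, interfaces between two fluids, and flame fronts, and the $p$-Laplace operator enters when the constitutive law is a power. Almost minimizers allow one to treat constraints and perturbations of the energy all at once, at the price of losing the Euler--Lagrange equation.

Our setting is the following. Let $\Omega\subset\R^n$ be open, $p\in(1,\infty)$, $\Lambda>0$, and let $F:\Omega\times\R\to[0,\Lambda]$ be a Borel function. We set
$$J(u,\Omega):=\int_\Omega\big(|\nabla u|^p+F(x,u)\big)\,dx .$$
The one-phase functional $J_p$ corresponds to $F(x,t)=\chi_{\{t>0\}}$. A \emph{gauge} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$.

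\begin{defin}\label{def}
A function $u\in W^{1,p}(\Omega)$ is an almost minimizer for $J$ in $\Omega$ with gauge $\omega$ if
$$J(u,B)\le(1+\omega(r))\,J(v,B)$$
for every ball $B=B_r(x)\Subset\Omega$ and every $v\in u+W^{1,p}_0(B)$.
\end{defin}

We call a constant universal if it depends only on $n$ and $p$. We consider the Dini condition
\begin{equation}\label{dini}
\int_0^1\frac{\sqrt{\omega(r)}}{r}\,dr<\infty
\end{equation}
and two classes of potentials:
\begin{itemize}
\item[(H1)] $F(x,t)=F(t)$ does not depend on $x$;
\item[(H2)] $F(x,t)=q_+(x)\chi_{\{t>0\}}+q_-(x)\chi_{\{t<0\}}+q_0(x)\chi_{\{t=0\}}$, with Borel weights $q_\pm,q_0:\Omega\to[0,\Lambda]$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{main}
Let $p\in(1,\infty)$. Assume \eqref{dini} and either {\rm(H1)} or {\rm(H2)}. If $u$ is an almost minimizer for $J$ in $B_1$ with gauge $\omega$, then
\begin{equation}\label{lip}
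\|\nabla u\|_{L^\infty(B_{1/2})}\le C\big(\|\nabla u\|_{L^p(B_1)}+\Lambda^{1/p}\big).
\end{equation}
If in addition $u\ge0$ in $B_1$, then
\begin{equation}\label{lip2}
\|\nabla u\|_{L^\infty(B_{1/2})}\le C\big(u(0)+\Lambda^{1/p}\big).
\end{equation}
The constant $C$ depends only on $n$, $p$ and $\omega$.
\end{thm}

We emphasize that (H1) involves no continuity, monotonicity or bound on the variation of $F$. It allows infinitely many phases, and the estimate is uniform along families such as $F(t/\e)$. In this class we have an explicit bound for every gauge.

\begin{thm}\label{growth}
Let $p\in(1,\infty)$, assume {\rm(H1)}, and let $u$ be an almost minimizer for $J$ in $B_1$ with any gauge $\omega$. Then, for $x\in B_{1/2}$ and $r\in(0,1/4]$,
$$\Big(\fint_{B_r(x)}|\nabla u|^p\Big)^{1/p}\le C\exp\Big(C\int_r^1\frac{\sqrt{\omega(t)}}{t}\,dt\Big)\big(\|\nabla u\|_{L^p(B_1)}+\Lambda^{1/p}\big),$$
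with $C$ universal.
\end{thm}

The Dini condition cannot be weakened, and the structural assumption on $F$ cannot be dropped.

\begin{thm}\label{sharp}
Let $p\in(1,\infty)$.
\begin{itemize}
\item[(i)] Let $\omega$ be a gauge such that $\omega(r)/r^2$ is nonincreasing (for instance, a concave gauge) and \eqref{dini} fails. Then $J_p$ has a bounded positive almost minimizer $u$ in $B_1$ with gauge $\omega$ such that, for a universal $c>0$,
$$|\nabla u(x)|\ge\frac12\exp\Big(c\int_{|x|}^1\frac{\min\{\sqrt{\omega(t)},1\}}{t}\,dt\Big).$$
In particular, $u$ is not Lipschitz near the origin.
\item[(ii)] If $n\ge2$, there is a Borel function $F:B_1\times\R\to\{0,1\}$ for which $J$ has a minimizer that is not Lipschitz near the origin.
\end{itemize}
\end{thm}

Our starting point is the theorem of Dipierro, Ferrari, Forcillo and Valdinoci \cite{DFFV}. It gives \eqref{lip} for nonnegative almost minimizers of $J_p$ when $p>\max\{\frac{2n}{n+2},1\}$ and $\omega(r)=\kappa r^\beta$. When $u(0)=0$, it also bounds $\nabla u$ by a structural constant in a ball whose radius depends on $\|\nabla u\|_{L^p(B_1)}$. By \eqref{lip2}, this radius can be taken to be $1/2$.

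For $p=2$, the Lipschitz continuity of minimizers goes back to \cite{AC,ACF}. Almost minimizers with power gauges were treated by David and Toro \cite{DT}, for one and two phases with bounded weights, and by De Silva and Savin \cite{DS} for one phase. For two phases, \cite{DT} relies on the Alt--Caffarelli--Friedman formula, of which no analogue is known when $p\ne2$.

In the one-phase case, the restriction on $p$ in \cite{DFFV} was removed by Bayrami, Fotouhi and Shahgholian \cite{BFS}, who also allow weakly coupled systems with nonnegative components. Orlicz growth is considered in \cite{SSV,LSSV1}. For two phases and $p\ne2$, Lipschitz continuity is known for minimizers with constant weights \cite{DK,BF}, and for viscosity solutions whose free boundary condition is H\"older continuous in $x$ \cite{FL}. For two-phase almost minimizers, the closest result that we know is due to Leone, Scilla, Solombrino and Verde \cite{LSSV2}. They allow bounded weights and generalized Orlicz growth, but assume that one of the phases has small density. Theorem~\ref{main} removes this assumption for the $p$-Laplacian, and extends the Lipschitz theorem of \cite{DT} to every $p$ and to the optimal class of gauges.

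We also mention the work of De Philippis, Hirsch and Nahon \cite{DHN} on vectorial and higher order problems with quadratic energy. Their method needs no monotonicity formula, but they observe that it does not seem to reach two phases with different weights. To our knowledge, the case (H1) of Theorem~\ref{main} is new even for $p=2$ and $\omega=0$. Conditions like \eqref{dini} are familiar from the partial regularity theory for continuous integrands, see \cite{DGG}. Systems and Orlicz growth are not treated here.

\medskip

The difficulty is that comparison with the $p$-harmonic replacement produces an error of size $\Lambda$ at every scale, and these errors are not summable. Under (H1) we keep the dichotomy scheme of \cite{DS,DFFV}, but we measure the distance of $u$ from one-dimensional solutions instead of affine functions. By the classical field identity of Weierstrass, the error then becomes a small multiple of this distance and can be absorbed. This gives a variational form to the principle, used in \cite{DS2,FL}, that the free boundary condition becomes a no-jump condition for large gradients.

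Under (H2) there are no such one-dimensional solutions. We use instead the doubling of variables of Ishii and Lions \cite{IL}, applied to $\sqrt{u^+(x)u^-(y)}$ as well as to $u(x)-u(y)$. This product plays the role of the Alt--Caffarelli--Friedman functional.

\medskip

Section~\ref{s2} collects the estimates that hold for every bounded potential. Section~\ref{s3} contains the dichotomy, and Section~\ref{s4} the two-point maximum principle. Theorems~\ref{main} and~\ref{growth} are proved in Section~\ref{s5}, and Theorem~\ref{sharp} in Section~\ref{s6}.

\section{Comparison with the $p$-harmonic replacement}\label{s2}

We write $\sigma:=\sqrt\omega$. For a ball $B$, we denote by $\lambda B$ the concentric dilate, by $(f)_B$ the average of $f$ on $B$, and we set $\|f\|_B:=(\fint_B|f|^2)^{1/2}$. Constants are universal unless otherwise stated.

Definition~\ref{def} implies that
\begin{equation}\label{AM}
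J(u,B)\le J(v,B)+\omega(r)\int_B\big(|\nabla v|^p+\Lambda\big)
\end{equation}
for all $B=B_r(x)\Subset\Omega$ and $v\in u+W_0^{1,p}(B)$. This is all that we use, and \emph{in Sections~\ref{s2}--\ref{s5} an almost minimizer is any function satisfying \eqref{AM}}. This property persists if $\Lambda$ or $\omega$ is increased. Moreover, for $d,m>0$ and $b\in\R$, the function
\begin{equation}\label{scal}
U(z):=\frac{u(x_0+dz)-b}{m}
\end{equation}
is an almost minimizer with potential $(d/m)^pF(x_0+dz,b+mt)$, constant $(d/m)^p\Lambda$ and gauge $\omega(d\,\cdot)$. This transformation preserves (H1), and it preserves (H2) if $b=0$.

For $z,\xi\in\R^n$ let
$$V(z):=|z|^{\frac{p-2}2}z,\qquad \W(z,\xi):=|z|^p-p|\xi|^{p-2}\xi\cdot z+(p-1)|\xi|^p .$$
Thus $\W$ is the Weierstrass excess function of $|z|^p$. We use the standard equivalences
\begin{equation}\label{equiv}
\W(z,\xi)\simeq(|z|+|\xi|)^{p-2}|z-\xi|^2\simeq|V(z)-V(\xi)|^2 ,
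\end{equation}
which follow from Taylor's formula and \cite[Lemma 3]{DE}.

The $p$-harmonic replacement of $w$ in $B$ is the minimizer $h$ of $\int_B|\nabla h|^p$ in $w+W^{1,p}_0(B)$. By the equation for $h$ and the identity $\int_B\nabla(w-h)=0$, for every $\xi\in\R^n$,
\begin{equation}\label{pyth}
0\le\int_B\W(\nabla w,\nabla h)=\int_B\big(|\nabla w|^p-|\nabla h|^p\big)=\int_B\big(\W(\nabla w,\xi)-\W(\nabla h,\xi)\big).
\end{equation}

By \cite[Theorem 6.4]{DSV}, there is a universal $\alpha>0$ such that every $p$-harmonic $h\in W^{1,p}(B)$ satisfies
\begin{equation}\label{decay}
\big\|V(\nabla h)-(V(\nabla h))_{\lambda B}\big\|_{\lambda B}\le C\lambda^\alpha\big\|V(\nabla h)-(V(\nabla h))_B\big\|_B,\qquad 0<\lambda<1.
\end{equation}
(This is trivial for $n=1$.) By Campanato's argument, \eqref{decay} gives interior H\"older estimates for $\nabla h$, and
\begin{equation}\label{sup}
\sup_{\frac12B}|V(\nabla h)-X|\le C\|V(\nabla h)-X\|_B\qquad\text{for all }X\in\R^n.
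\end{equation}
It also shows that entire $p$-harmonic functions with bounded gradient are affine. We recall further that $p$-harmonic functions satisfy the maximum principle and are smooth where their gradient does not vanish, and that nonnegative entire ones are constant; see \cite{L}.

The next two lemmas hold for every $F$ with values in $[0,\Lambda]$. They are standard (compare \cite{BFS}).

\begin{lem}\label{basic}
Let $u$ be an almost minimizer in $\Omega$ and let $B=B_r(x)\Subset\Omega$.
\begin{itemize}
\item[(i)] The $p$-harmonic replacement $h$ of $u$ in $B$ satisfies
$$\|V(\nabla u)-V(\nabla h)\|_B\le C\sigma(r)\|V(\nabla u)\|_B+C(1+\sigma(r))\sqrt\Lambda.$$
\item[(ii)] If $\omega(r)\le1$, then $\fint_{\frac12B}|\nabla u|^p\le Cr^{-p}(\osc_Bu)^p+C\Lambda$.
\item[(iii)] If $\Omega=B_1$, $\omega(0^+)=0$ and $\gamma\in(0,1)$, then
$$[u]_{C^{0,\gamma}(\overline{B_{3/4}})}\le C(n,p,\omega,\gamma)\big(\|\nabla u\|_{L^p(B_1)}+\Lambda^{1/p}\big).$$
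\end{itemize}
\end{lem}

\begin{proof}
For (i), take $v=h$ in \eqref{AM} and use \eqref{equiv} and \eqref{pyth}.

For (ii), let $r/2\le s<t\le r$, and let $\zeta$ be a cutoff between $B_s(x)$ and $B_t(x)$. Taking $v=u-\zeta(u-\inf_Bu)$ in $B_t(x)$, we get
$$\int_{B_s(x)}|\nabla u|^p\le C\int_{B_t(x)\setminus B_s(x)}|\nabla u|^p+C\Big(\frac{(\osc_Bu)^p}{(t-s)^p}+\Lambda\Big)|B|.$$
We conclude by filling the hole and applying \cite[Lemma 6.1]{G}.

For (iii), fix $y\in B_{7/8}$ and let $a(s):=\|V(\nabla u)\|_{B_s(y)}$. By (i) and \eqref{sup}, for $s\le1/16$ and $\lambda\le1/2$,
$$a(\lambda s)\le C\big(1+\lambda^{-n/2}\sigma(s)\big)a(s)+C\lambda^{-n/2}(1+\sigma(s))\sqrt\Lambda .$$
Given $\e>0$, choose $\lambda$ with $2C\le\lambda^{-\e}$, and then $s_0$ with $\sigma(s_0)\le\lambda^{n/2}$. Iterating below the scale $s_0$ gives $a(s)\le C(n,p,\omega,\e)\,s^{-\e}(\|V(\nabla u)\|_{B_1}+\sqrt\Lambda)$. Morrey's lemma now gives the claim with $\gamma=1-2\e/p$.
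\end{proof}

When $\omega(0^+)=0$, we always work with the continuous representative of $u$.

\begin{lem}\label{compact}
Let $U_j$ be almost minimizers in $B_{R_j}$ with constants $\Lambda_j$ and gauges $\omega_j$. Suppose that $R_j\to\infty$, $\Lambda_j\to0$, $\omega_j(R)\to0$ for every $R$, and $U_j\to U$ locally uniformly. Then $U$ is $p$-harmonic in $\R^n$ and $\nabla U_j\to\nabla U$ in $L^p_{\rm loc}(\R^n)$.
\end{lem}

\begin{proof}
Fix $R$ and let $h_j$ be the $p$-harmonic replacement of $U_j$ in $B_R$. By Lemma~\ref{basic}(ii), $\nabla U_j$ is bounded in $L^p(B_R)$, and hence so is $\nabla h_j$. By Lemma~\ref{basic}(i), $V(\nabla U_j)-V(\nabla h_j)\to0$ in $L^2(B_R)$. Then \eqref{equiv} and the H\"older and Poincar\'e inequalities give $U_j-h_j\to0$ in $W^{1,p}(B_R)$. The interior estimates for $h_j$ give $h_j\to U$ in $C^1_{\rm loc}(B_R)$, and both claims follow.
\end{proof}

\section{A dichotomy for potentials independent of $x$}\label{s3}

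In this section (H1) holds and $u$ is an almost minimizer in $\Omega$. For $X\in\R^n\setminus\{0\}$ we define
$$g_X(t):=\Big(1+\frac{F(t)}{(p-1)|X|^2}\Big)^{1/2},\qquad E(B,X):=\big\|V(\nabla u)-g_X(u)X\big\|_B .$$
The excess $E(B,X)$ vanishes when $u$ is a one-dimensional function, increasing in the direction of $X$, with the first integral $(p-1)|\nabla u|^p-F(u)=(p-1)|X|^2$.

We use the following chain rule \cite{MM}. If $\psi$ is bounded and Borel, $\Psi(t)=\int_0^t\psi$ and $v\in W^{1,p}(B)$, then $\Psi(v)\in W^{1,p}(B)$ and $\nabla\Psi(v)=\psi(v)\nabla v$ a.e. The values of $\psi$ on a null set $N$ do not matter, since $\nabla v=0$ a.e.\ on $v^{-1}(N)$. Also, composition with a Lipschitz function commutes with the trace.

The key point is that the constant error of Lemma~\ref{basic}(i) is replaced below by a small multiple of the excess.

\begin{lem}\label{calib}
Let $B=B_r(x)\Subset\Omega$ and $X\ne0$. Set $E:=E(B,X)$ and suppose that $\tau:=\frac{\Lambda}{(p-1)|X|^2}\le1$. Then there is $w\in W^{1,p}(B)$ with $V(\nabla u)=g_X(u)V(\nabla w)$ whose $p$-harmonic replacement $h$ in $B$ satisfies
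\begin{align}
\|V(\nabla h)-X\|_B&\le CE,\label{c1}\\
\|V(\nabla w)-V(\nabla h)\|_B&\le C\sqrt\tau\,E+C\sigma(r)(|X|+E).\label{c2}
\end{align}
\end{lem}

\begin{proof}
Let $\xi:=V^{-1}(X)$ and $\theta:=g_X^{2/p}$. Then $1\le\theta^p\le1+\tau$ and
$$(p-1)\theta(t)^p|\xi|^p=(p-1)|\xi|^p+F(t).$$
Define $\Psi(t):=\int_0^t\theta^{-1}$ and $\Theta(t):=\int_0^t\theta^{p-1}$. The map $\Psi$ is bi-Lipschitz. Every $v\in W^{1,p}(B)$ satisfies $\nabla v=\theta(v)\nabla\Psi(v)$, and therefore
\begin{equation}\label{field}
\begin{split}
\theta(v)^p\,\W(\nabla\Psi(v),\xi)&=\W(\nabla v,\theta(v)\xi)\\
&=|\nabla v|^p+F(v)+(p-1)|\xi|^p-p|\xi|^{p-2}\xi\cdot\nabla\Theta(v).
\end{split}
\end{equation}
The integral over $B$ of the last two terms depends only on the trace of $v$.

Set $w:=\Psi(u)$. Then $V(\nabla u)=g_X(u)V(\nabla w)$, and since $g_X\ge1$ we have $\|V(\nabla w)-X\|_B\le E$. By \eqref{pyth} and \eqref{equiv},
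\begin{equation}\label{c3}
\fint_B\W(\nabla h,\xi)\le\fint_B\W(\nabla w,\xi)\le CE^2,\qquad \fint_B|\nabla h|^p\le\fint_B|\nabla w|^p\le(|X|+E)^2 .
\end{equation}
This proves \eqref{c1}.

The function $v:=\Psi^{-1}(h)$ has the same trace as $u$, and $|\nabla v|^p\le2|\nabla h|^p$. Integrating \eqref{field} for $u$ and for $v$, we can write \eqref{AM} as
$$\fint_B\theta(u)^p\,\W(\nabla w,\xi)\le\fint_B\theta(v)^p\,\W(\nabla h,\xi)+\omega(r)\fint_B\big(|\nabla v|^p+\Lambda\big).$$
Now $\W\ge0$, $1\le\theta^p\le1+\tau$ and $\Lambda\le(p-1)|X|^2$. Hence \eqref{pyth} and \eqref{c3} give
$$\fint_B\W(\nabla w,\nabla h)=\fint_B\big(\W(\nabla w,\xi)-\W(\nabla h,\xi)\big)\le C\tau E^2+C\omega(r)(|X|+E)^2,$$
and \eqref{c2} follows from \eqref{equiv}.
\end{proof}

We deduce that, in a smaller ball, either the energy is controlled or the excess decays. No smallness of the excess is required.

\begin{prop}\label{dich}
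There are universal $\rho\in(0,1/2)$ and $M,K\ge1$, with $(p-1)M^2\ge1$, for which the following holds. Let $B=B_r(x)\Subset\Omega$ and $|X|\ge M\sqrt\Lambda$, and set
$$E:=E(B,X),\qquad E':=\tfrac12E+K\sigma(r)(|X|+E).$$
Then there is $Y\in\R^n$ with $|Y-X|\le KE$ such that either
\begin{itemize}
\item[(a)] $|Y|<M\sqrt\Lambda$ and $\|V(\nabla u)\|_{\rho B}\le E'+2M\sqrt\Lambda$, or
\item[(b)] $|Y|\ge M\sqrt\Lambda$ and $E(\rho B,Y)\le E'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau_0:=\frac1{(p-1)M^2}\le1$, so that $g_X\le\sqrt2$. Take $w$ and $h$ from Lemma~\ref{calib} and set $Y:=(V(\nabla h))_{\rho B}$. By \eqref{sup} and \eqref{c1}, $|Y-X|\le C_1E$. By \eqref{decay}, \eqref{c1} and \eqref{c2},
\begin{equation}\label{d1}
\begin{split}
\|V(\nabla u)-g_X(u)Y\|_{\rho B}&\le\sqrt2\,\|V(\nabla w)-Y\|_{\rho B}\\
&\le C_2\big(\rho^\alpha+\rho^{-n/2}\sqrt{\tau_0}\big)E+C_2\rho^{-n/2}\sigma(r)(|X|+E).
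\end{split}
\end{equation}
Choose $\rho$ with $C_2\rho^\alpha\le1/4$. Then choose $M$ with $C_2\rho^{-n/2}\sqrt{\tau_0}+C_1\tau_0\le1/4$, and let $K:=\max\{1,C_1,C_2\rho^{-n/2}\}$.

If $|Y|<M\sqrt\Lambda$, then (a) follows from \eqref{d1}. Otherwise, using $|g_X-g_Y|\le\frac12|g_X^2-g_Y^2|$, we find
$$|g_X-g_Y|\,|Y|\le\frac{\Lambda}{2(p-1)}\Big(\frac1{|X||Y|}+\frac1{|X|^2}\Big)|X-Y|\le C_1\tau_0E .$$
Adding this to \eqref{d1} gives (b).
\end{proof}

To iterate Proposition~\ref{dich}, we note that in case (b)
\begin{equation}\label{lyap}
|Y|+2KE(\rho B,Y)\le\big(1+2K^2\sigma(r)\big)\big(|X|+2KE\big).
\end{equation}
Moreover, since $\sigma$ is nondecreasing and $\rho<1/2$,
\begin{equation}\label{sum}
\sum_{i=0}^k\sigma(\rho^ir)\le2\int_{\rho^kr}^{2r}\frac{\sigma(t)}t\,dt .
\end{equation}

\begin{cor}\label{flat}
There is a universal $\e_0>0$ with the following property. Suppose that $F\equiv0$, $B_r(x)\Subset\Omega$, $|X|\ge2M\sqrt\Lambda$ and, for some $\e\le\e_0$,
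$$\|V(\nabla u)-X\|_{B_r(x)}\le\e|X|,\qquad\int_0^{2r}\frac{\sigma(t)}t\,dt\le\e .$$
If $x$ is a Lebesgue point of $V(\nabla u)$, then $|V(\nabla u(x))-X|\le C\e|X|$.
\end{cor}

\begin{proof}
Let $X_0:=X$. As long as (b) occurs, let $X_{i+1}$ be the vector given by Proposition~\ref{dich} for $B_{\rho^ir}(x)$ and $X_i$. Write $E_i:=E(B_{\rho^ir}(x),X_i)$.

Suppose that $X_0,\dots,X_k$ have been defined. By \eqref{lyap} and \eqref{sum}, $|X_i|+2KE_i\le2|X|$ for $i\le k$, if $\e_0$ is small. Hence $E_{i+1}\le\frac12E_i+2K\sigma(\rho^ir)|X|$ for $i<k$, and so $\sum_{i\le k}E_i\le C\e|X|$. The vector $Y$ produced at the next step then satisfies
$$|Y-X|\le K\sum_{i\le k}E_i\le C\e|X|\le|X|/2 ,$$
so (b) occurs again. As $g_{X_k}\equiv1$, we obtain $\|V(\nabla u)-X\|_{B_{\rho^kr}(x)}\le C\e|X|$ for all $k$.
\end{proof}

\section{A two-point maximum principle}\label{s4}

The case (H2) requires two more lemmas. The first one says that a flat almost minimizer is uniformly close to its replacement, with the sharp power of the gauge.

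\begin{lem}\label{close}
There is a universal $\e_1>0$ with the following property. Let $U$ be an almost minimizer in $B_2$ with $F\equiv0$. Suppose that, for some unit vector $X$,
$$\Lambda+\int_0^2\frac{\sigma(t)}t\,dt+\|V(\nabla U)-X\|_{B_2}\le\e_1 .$$
Then the $p$-harmonic replacement $h$ of $U$ in $B_1$ satisfies $|U-h|\le C\sigma(1)$ in $B_{1/4}$.
\end{lem}

\begin{proof}
Corollary~\ref{flat}, applied in the balls $B_{1/2}(y)$ with $y\in B_1$, gives $|V(\nabla U)-X|\le C\e_1$ a.e.\ in $B_1$. Since $V(X)=X$, we may thus assume that $|\nabla U-X|\le1/2$ there.

Fix $x\in B_{1/4}$. Let $D_0:=B_1$ and $D_k:=B_{4^{-k}}(x)$ for $k\ge1$, so that $D_{k+1}\subset\frac12D_k$. Let $h_k$ be the $p$-harmonic replacement of $U$ in $D_k$. By \eqref{pyth} and \eqref{equiv}, $\|V(\nabla h_k)-X\|_{D_k}\le C\e_1$. Hence, by \eqref{sup}, for $\e_1$ small,
\begin{equation}\label{nondeg}
|\nabla h_k-X|\le1/2\quad\text{in }\tfrac12D_k .
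\end{equation}

As $F\equiv0$, \eqref{AM} and \eqref{pyth} give $\|V(\nabla U)-V(\nabla h_k)\|_{D_k}\le C\sigma(1)$. By \eqref{equiv},
$$|\nabla U-\nabla h_k|\le C|V(\nabla U)-V(\nabla h_k)|\,(|\nabla U|+|\nabla h_k|)^{\frac{2-p}2}.$$
The last factor is bounded if $p\ge2$, because $|\nabla U|\ge1/2$. If $p<2$, its square has bounded average on $D_k$, because $2-p<p$. The Cauchy--Schwarz and Poincar\'e inequalities therefore yield
$$\fint_{D_k}|U-h_k|\le C4^{-k}\sigma(1).$$

By \eqref{nondeg}, the difference $h_k-h_{k+1}$ solves in $\frac12D_{k+1}$ a linear equation in divergence form with universal ellipticity constants. Its matrix is the average of the differential of $z\mapsto|z|^{p-2}z$ on the segment from $\nabla h_k$ to $\nabla h_{k+1}$, as in \cite[Lemma 3.2]{DFFV}. The De Giorgi--Moser local bound gives
$$|h_k(x)-h_{k+1}(x)|\le C\fint_{\frac12D_{k+1}}|h_k-h_{k+1}|\le C4^{-k}\sigma(1).$$
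Finally, $h_k(x)\to U(x)$ by the continuity of $U$ and the maximum principle. Summing over $k$ completes the proof.
\end{proof}

The second lemma is an Ishii--Lions computation. Although $\sqrt{-st}$ is concave, its Hessian vanishes in the directions that the computation uses.

\begin{lem}\label{two}
Let $G(s,t)$ be either $s-t$, or $4\sqrt{-st}$ on $\{s>0>t\}$. Let $h_1$ and $h_2$ be $p$-harmonic near $x$ and $y$ respectively, and let $\varphi$ and $\pi$ be $C^2$ functions. Suppose that
$$(z,z')\mapsto G(h_1(z),h_2(z'))-\varphi(|z-z'|)-\pi(z,z')$$
has a local maximum at $(x,y)$. With $\ell:=|x-y|$, suppose also that
$$\ell\ge\tfrac12,\qquad G(h_1(x),h_2(y))\ge\tfrac12,\qquad\tfrac12\le\varphi'(\ell)\le2,\qquad|\varphi''(\ell)|\le1,$$
and that $|D\pi(x,y)|+|D^2\pi(x,y)|\le\tau\le\frac14$. Then $\varphi''(\ell)\ge-C\tau$.
\end{lem}

\begin{proof}
All functions are evaluated at the maximum point. Let
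$$\nu:=(x-y)/\ell,\qquad P_1:=G_s\nabla h_1,\qquad P_2:=-G_t\nabla h_2 .$$
The first order conditions give $|P_i-\varphi'\nu|\le\tau$. In particular $\nabla h_i\ne0$, so $h_i$ is smooth near the point in question. The unit vectors $\nu_i:=P_i/|P_i|$ satisfy $|\nu_i-\nu|\le4\tau$.

Choose a rotation $R$ with $R\nu_1=\nu_2$ and $|R-I|\le C\tau$, and an orthonormal basis $b_1,\dots,b_{n-1}$ of $\nu_1^\perp$. Writing $Q[a]:=Qa\cdot a$, the equations for $h_1$ and $h_2$ read
\begin{equation}\label{eqs}
\sum_kD^2h_1[b_k]+(p-1)D^2h_1[\nu_1]=0=\sum_kD^2h_2[Rb_k]+(p-1)D^2h_2[\nu_2].
\end{equation}

For both choices of $G$ we have $D^2G[(s',t')]\ge-G^{-1}(G_ss'-G_tt')^2$, with equality for the square root. Hence the second order condition in a direction $(a,b)$, with $|a|=|b|=1$, gives
\begin{multline*}
G_sD^2h_1[a]+G_tD^2h_2[b]\le2(P_1\cdot a+P_2\cdot b)^2+\varphi''\,(\nu\cdot(a-b))^2\\
+\frac{\varphi'}\ell\big(|a-b|^2-(\nu\cdot(a-b))^2\big)+2\tau .
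\end{multline*}
For $(a,b)=(b_k,Rb_k)$ we have $P_1\cdot a=P_2\cdot b=0$ and $|a-b|\le C\tau$, so the right-hand side is at most $C\tau$. For $(a,b)=(\nu_1,-\nu_2)$ we have
$$|P_1\cdot a+P_2\cdot b|=\big||P_1|-|P_2|\big|\le2\tau,\qquad|a-b-2\nu|\le8\tau,$$
so the right-hand side is at most $4\varphi''+C\tau$. Add the first $n-1$ inequalities to $p-1$ times the last one. By \eqref{eqs}, we obtain $0\le4(p-1)\varphi''+C\tau$.
\end{proof}

\section{Lipschitz continuity and proofs of Theorems~\ref{main} and~\ref{growth}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{growth}]
Fix $x\in B_{1/2}$, let $r_k:=\rho^k/4$, and choose any $X_0$ with $|X_0|=M\sqrt\Lambda$. Given $X_k$ with $|X_k|\ge M\sqrt\Lambda$, apply Proposition~\ref{dich} in $B_{r_k}(x)$. Put $X_{k+1}:=X_0$ in case (a) and $X_{k+1}:=Y$ in case (b). Define
$$E_k:=E(B_{r_k}(x),X_k),\qquad N_k:=|X_k|+2KE_k,\qquad N_k^*:=\max\{N_k,18KM\sqrt\Lambda\}.$$

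In case (b), \eqref{lyap} gives $N_{k+1}\le(1+2K^2\sigma(r_k))N_k$. In case (a), since $g_{X_0}\le\sqrt2$, we have $E_{k+1}\le\frac12E_k+K\sigma(r_k)N_k+4M\sqrt\Lambda$, and so
$$N_{k+1}\le\tfrac12N_k+9KM\sqrt\Lambda+2K^2\sigma(r_k)N_k .$$
In both cases $N^*_{k+1}\le(1+2K^2\sigma(r_k))N_k^*$. By \eqref{sum},
$$\|V(\nabla u)\|_{B_{r_k}(x)}\le2N_k^*\le2N_0^*\exp\Big(4K^2\int_{r_k}^1\frac{\sigma(t)}t\,dt\Big).$$
Moreover, $N_0^*\le C(\|V(\nabla u)\|_{B_1}+\sqrt\Lambda)$. For $r_{k+1}<r\le r_k$, the norm on $B_r(x)$ is at most $\rho^{-n/2}$ times the norm on $B_{r_k}(x)$. Since $|V(z)|^2=|z|^p$, the theorem follows.
\end{proof}

Under (H1), estimate \eqref{lip} follows by letting $r\to0$ in Theorem~\ref{growth}. We turn to the other case.

\begin{proof}[Proof of \eqref{lip} under {\rm(H2)}]
By \eqref{scal}, we may assume that $\|\nabla u\|_{L^p(B_1)}\le1$ and $\Lambda=1$.

\smallskip
\emph{Step 1: the two-point function.} With $s^\pm:=\max\{\pm s,0\}$, let
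$$\Gamma(s,t):=\max\big\{s-t,\,4\sqrt{s^+t^-}\big\},\qquad\text{so that}\qquad(s-t)^+\le\Gamma(s,t)\le2(s-t)^+ .$$
The function $\bar\sigma(t):=\sqrt t+\frac1t\int_{2t}^{3t}\sigma$ is continuous and satisfies $\sqrt t+\sigma(2t)\le\bar\sigma(t)\le\sqrt t+\sigma(3t)$. Let $L$ be a universal constant, to be fixed in Step 4, and put
$$\phi(r):=\int_0^r\exp\Big(-L\int_0^s\frac{\bar\sigma(t)}t\,dt\Big)ds,\qquad0\le r\le2 .$$
By \eqref{dini}, $\phi$ is well defined and $C^1$, with $\phi'(0)=1$ and $0<\phi'(2)\le\phi'\le1$. For $r>0$ it satisfies $r\phi''=-L\bar\sigma\phi'$.

Let $\delta(x):=\frac9{16}-|x|^2$. It suffices to prove that
$$\delta(x)^2\,\Gamma(u(x),u(y))\le C(n,p,\omega)\,\phi(|x-y|)\qquad\text{for all }x,y\in\overline{B_{3/4}}.$$
Suppose that this fails. Then there are normalized almost minimizers $u_j$, all with gauge $\omega$ and each with its own weights, and exponents $\gamma_j<1$ with $\gamma_j\to1$, such that
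$$S_j:=\sup_{x\ne y\in\overline{B_{3/4}}}\frac{\delta(x)^2\,\Gamma(u_j(x),u_j(y))}{\phi(|x-y|)^{\gamma_j}}\longrightarrow\infty .$$
By Lemma~\ref{basic}(iii), with an exponent larger than $\gamma_j$, the supremum is attained at some pair $x_j\ne y_j$. Set
$$d_j:=|x_j-y_j|,\qquad\delta_j:=\delta(x_j),\qquad m_j:=\Gamma(u_j(x_j),u_j(y_j)).$$
After a rotation, $y_j=x_j-d_je_1$.

By Lemma~\ref{basic}(iii) with exponent $1/2$, the sequence $m_j$ is bounded. Also, $\phi(d_j)^{\gamma_j}\ge\frac23\phi'(2)d_j$. The identity $S_j\phi(d_j)^{\gamma_j}=\delta_j^2m_j$ then gives
\begin{equation}\label{small}
d_j/\delta_j^2\to0\qquad\text{and}\qquad d_j/m_j\to0 .
\end{equation}
In particular $d_j\to0$. From now on $j$ is large, and we put $\tau_j:=\sqrt{d_j}+\sigma(d_j)$, so that $0<\tau_j\to0$.

\smallskip
\emph{Step 2: rescaling.} Define
$$U_j(z):=\frac{u_j(x_j+d_jz)}{m_j},\qquad\varphi_j(t):=\Big(\frac{\phi(d_jt)}{\phi(d_j)}\Big)^{\gamma_j},\qquad\eta_j(z):=\frac{\delta(x_j+d_jz)^2}{\delta_j^2}.$$
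Let $R_j:=2\delta_j/(3d_j)\to\infty$. Then $B_{d_jR_j}(x_j)\subset B_{3/4}$, and maximality gives
\begin{equation}\label{max}
\Gamma(U_j(z),U_j(z'))\le\frac{\varphi_j(|z-z'|)}{\eta_j(z)}\qquad\text{for }z,z'\in B_{R_j}.
\end{equation}
Both sides equal $1$ at $(z,z')=(0,-e_1)$.

By \eqref{small} we have $d_j/\delta_j\le\sqrt{d_j}$. Hence $\eta_j\to1$ locally uniformly, and
\begin{equation}\label{eta}
\|\eta_j-1\|_{C^2(B_2)}\le C\tau_j .
\end{equation}
Furthermore, $\varphi_j(t)\to t$ locally uniformly in $[0,\infty)$ and in $C^2_{\rm loc}(0,\infty)$. Since $\gamma_j<1$, the equation for $\phi$ gives
\begin{equation}\label{conc}
\varphi_j''(t)\le-\frac{L\bar\sigma(d_jt)}t\,\varphi_j'(t)\le-\frac L4\,\tau_j\qquad\text{for }t\in[\tfrac12,\tfrac32].
\end{equation}

The functions $U_j$ are almost minimizers with constants $(d_j/m_j)^p\to0$ and gauges $\omega(d_j\,\cdot)$. By \eqref{max}, a subsequence of $U_j-U_j(0)$ converges locally uniformly to a $1$-Lipschitz function. By Lemma~\ref{compact} the limit is $p$-harmonic in $\R^n$. It is therefore of the form $\xi\cdot z$ with $|\xi|\le1$, and $\nabla U_j\to\xi$ in $L^p_{\rm loc}(\R^n)$.

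\smallskip
\emph{Step 3: the maximum points stay away from the free boundary.} Along a further subsequence, one of two cases occurs.

Suppose first that $|U_j(0)|\to\infty$. Then $U_j$ does not vanish in $B_2$, and the equality in \eqref{max} reads $U_j(0)-U_j(-e_1)=1$. Hence $\xi=e_1$. In this case we put $G(s,t):=s-t$.

Suppose instead that $U_j(0)\to b\in\R$, and let $U(z):=b+\xi\cdot z$. Then $\Gamma(U(z),U(z'))\le|z-z'|$, with equality at $(0,-e_1)$. The equality and $\Gamma\le2(s-t)^+$ give $\xi\cdot e_1\ge1/2$. The inequality, at two points symmetric with respect to $\{U=0\}$, gives $2|\xi|\le1$. Thus $\xi=e_1/2$. Now $\Gamma(b,b-\frac12)=1$ forces $b=\frac14$. It follows that $U\ge\frac18$ in $B_{1/4}$ and $U\le-\frac18$ in $B_{1/4}(-e_1)$. In this case we put $G(s,t):=4\sqrt{-st}$.

In both cases $U_j$ has a strict constant sign in each of the balls $B_{1/4}$ and $B_{1/4}(-e_1)$. Moreover,
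\begin{equation}\label{maxG}
G(U_j(z),U_j(z'))\le\frac{\varphi_j(|z-z'|)}{\eta_j(z)}\qquad\text{in }B_{1/4}\times B_{1/4}(-e_1),
\end{equation}
with equality at $(0,-e_1)$.

\smallskip
\emph{Step 4: conclusion.} Let $D$ be a ball compactly contained in $B_{1/4}$ or in $B_{1/4}(-e_1)$. By the maximum principle, the $p$-harmonic replacement $h_D$ of $U_j$ in $D$ has the same strict sign as $U_j$. By (H2), the potential terms cancel in \eqref{AM} when $v=h_D$. Since $h_D$ minimizes the $p$-energy, $U_j$ satisfies \eqref{AM} with $F\equiv0$ for every competitor in $D$.

We may thus apply Lemma~\ref{close} to $8U_j(z/8)/|\xi|$ and to $8U_j(-e_1+z/8)/|\xi|$, with $X=e_1$. Its smallness assumption holds by Step 2 and \eqref{dini}. We obtain $p$-harmonic functions $h_1$ in $B_{1/8}$ and $h_2$ in $B_{1/8}(-e_1)$ such that
$$|U_j-h_1|\le C\tau_j\ \text{ in }\overline{B_{1/32}},\qquad|U_j-h_2|\le C\tau_j\ \text{ in }\overline{B_{1/32}(-e_1)}.$$
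Let $\mathcal D$ be the product of these two closed balls. By Step 3, $G$ has a universal Lipschitz constant in the relevant range, and on $\mathcal D$ we have
$$G(h_1(z),h_2(z'))\ge\tfrac12,\qquad\big|G(h_1(z),h_2(z'))-G(U_j(z),U_j(z'))\big|\le C_1\tau_j .$$

Define
\begin{align*}
\pi_j(z,z')&:=\varphi_j(|z-z'|)\Big(\frac1{\eta_j(z)}-1\Big)+3\cdot32^2C_1\tau_j\big(|z|^2+|z'+e_1|^2\big),\\
\Phi_j(z,z')&:=G(h_1(z),h_2(z'))-\varphi_j(|z-z'|)-\pi_j(z,z').
\end{align*}
By \eqref{maxG}, $\Phi_j(0,-e_1)\ge-C_1\tau_j$, while $\Phi_j\le-2C_1\tau_j$ on $\partial\mathcal D$. So $\Phi_j$ has an interior maximum in $\mathcal D$. By \eqref{eta}, $\|\pi_j\|_{C^2(\mathcal D)}\le C\tau_j$.

Lemma~\ref{two} now gives $\varphi_j''(\ell)\ge-C_2\tau_j$ for some $\ell\in[\frac{15}{16},\frac{17}{16}]$. The constant $C_2$ is universal: the value of $L$ affects only how large $j$ has to be. With $L:=5C_2$, this contradicts \eqref{conc}.
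\end{proof}

\begin{proof}[Proof of \eqref{lip2}]
We normalize $\Lambda=1$ and use a point-selection argument. By \eqref{lip} and \eqref{scal}, $u$ is locally Lipschitz in $B_1$. Moreover, at every Lebesgue point $x$ of $\nabla u$,
\begin{equation}\label{loc}
|\nabla u(x)|\le C(n,p,\omega)\Big(\Big(\fint_{B_d(x)}|\nabla u|^p\Big)^{1/p}+1\Big)\qquad\text{whenever }B_d(x)\subset B_1 .
\end{equation}
Let now $\delta(x):=\dist(x,\partial B_{3/4})$. We claim that
$$S(u):=\Big\|\frac{\delta\,|\nabla u|}{1+u}\Big\|_{L^\infty(B_{3/4})}\le C(n,p,\omega).$$
The claim bounds $\nabla\log(1+u)$ in $B_{1/2}$. Hence $|\nabla u|\le C(1+u)\le C(1+u(0))$ there, which is \eqref{lip2}.

Suppose that $S_j:=S(u_j)\to\infty$ along a sequence of nonnegative almost minimizers. Each $S_j$ is finite, so we can choose a Lebesgue point $x_j\in B_{3/4}$ of $\nabla u_j$ at which the quotient is at least $S_j/2$. Put
$$m_j:=1+u_j(x_j),\qquad d_j:=\frac{m_j}{|\nabla u_j(x_j)|}\le\frac{2\delta(x_j)}{S_j},\qquad U_j(z):=\frac{1+u_j(x_j+d_jz)}{m_j}.$$
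Then $U_j(0)=1$, and $|\nabla\log U_j|\le4$ in the ball of radius $\delta(x_j)/(2d_j)\ge S_j/4$. The $U_j$ are almost minimizers with constants $(d_j/m_j)^p\to0$ and gauges $\omega(d_j\,\cdot)$.

By Lemma~\ref{compact}, a subsequence converges in $W^{1,p}_{\rm loc}(\R^n)$ to a positive entire $p$-harmonic function, which must be constant. Multiplying \eqref{loc} by $d_j/m_j$, we reach the contradiction
$$1\le C\Big(\Big(\fint_{B_1}|\nabla U_j|^p\Big)^{1/p}+\frac{d_j}{m_j}\Big)\longrightarrow0 .$$
This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Counterexamples and proof of Theorem~\ref{sharp}}\label{s6}

Both examples have the classical form $\psi(x):=x_1A(|x|)$, with $A$ slowly diverging at the origin. Setting $\mu(r):=-rA'(r)/A(r)$, we have
\begin{equation}\label{grad}
\nabla\psi(x)=A(|x|)\Big(e_1-\mu(|x|)\frac{x_1x}{|x|^2}\Big).
\end{equation}
If $0\le\mu\le1/2$, then $A/2\le|\nabla\psi|\le2A$. Below, $c\in(0,\frac1{4p}]$ is a small universal constant, and the constants $C$ do not depend on it.

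\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Take $\mu:=c\min\{\sigma,1\}$ and $A(r):=\exp\int_r^1\mu(t)\,dt/t$. The function $\mu$ is nondecreasing and $\mu(r)/r$ is nonincreasing. So $\mu$ is locally Lipschitz with $0\le r\mu'\le\mu$, and therefore $|D^2\psi|\le CA\mu/|x|$. Since $A(r)\le r^{-c}$ for $r\le1$, we have $\psi\in W^{1,p}(B_1)$ and $|\psi|\le1$ in $B_1$.

We claim that for every $B=B_r(x_0)\subset B_1$ there is $\xi\in\R^n$ with
\begin{equation}\label{claim}
\int_B\W(\nabla\psi,\xi)\le C\mu(r)^2\int_B|\nabla\psi|^p .
\end{equation}

If $|x_0|\ge2r$, take $\xi:=\nabla\psi(x_0)$. In $B$ we have $A(|x|)\simeq A(|x_0|)$ and $\mu(|x|)/|x|\le\mu(r)/r$. Thus $|\nabla\psi-\xi|\le CA(|x_0|)\mu(r)$, and \eqref{claim} follows from \eqref{equiv}.

If $|x_0|<2r$, then $B\subset B_R$ with $R:=3r$, and we take $\xi:=A(R)e_1$. For $x\in B_R$ and $\lambda:=R/|x|$, we have $1\le A(|x|)/A(R)\le\lambda^{\mu(R)}$. By \eqref{grad},
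$$|\nabla\psi-\xi|\le A(R)\mu(R)\lambda^{c}(1+\log\lambda).$$
Since $c\max\{p,2\}\le1/2$, \eqref{equiv} gives
$$\W(\nabla\psi,\xi)\le CA(R)^p\mu(R)^2\lambda^{1/2}(1+\log\lambda)^2 .$$
We integrate over $B_R$ and use $\mu(R)\le3\mu(r)$ and $|\nabla\psi|\ge A(R)/2$. This proves \eqref{claim}.

Choose $c$ so small that $C\mu^2\le\frac12\min\{\omega,1\}$ in \eqref{claim}. By \eqref{pyth}, the $p$-harmonic replacement $h$ of $\psi$ in $B$ then satisfies
\begin{equation}\label{am}
\int_B|\nabla\psi|^p\le(1+\omega(r))\int_B|\nabla h|^p .
\end{equation}

Let $u:=\psi+1+T$, so that $u\ge T$, where $T$ is a large universal constant. If $v\in u+W^{1,p}_0(B)$, then $(T-v)^+\in W_0^{1,p}(B)$. By the Poincar\'e inequality and the choice of $T$,
$$|B\cap\{v\le0\}|\le T^{-p}\int_B\big((T-v)^+\big)^p\le\int_{B\cap\{v<T\}}|\nabla v|^p .$$
Since $\max\{v,T\}$ has the same trace as $u$, it follows that
$$J_p(v,B)\ge\int_B|\nabla\max\{v,T\}|^p+|B|\ge\int_B|\nabla h|^p+|B| .$$
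Together with \eqref{am}, this gives $J_p(u,B)\le(1+\omega(r))J_p(v,B)$. So $u$ is an almost minimizer in the sense of Definition~\ref{def}. Finally, $|\nabla u|\ge A/2$, and $A(0^+)=\infty$ because \eqref{dini} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Take $A(r):=(1+c\log\frac1r)^{2/p}$ for $r\le1$, so that $\mu=\frac{2c}pA^{-p/2}$. With $f(x):=x_2A(|x|)^{p-1}$, the field
$$Z:=(\partial_2f,-\partial_1f,0,\dots,0)\in L^{p/(p-1)}(B_1)$$
is divergence free and satisfies $|Z-A^{p-1}e_1|\le CA^{p-1}\mu$. Define $\zeta$ by $|\zeta|^{p-2}\zeta=Z$. For $c$ small we have $|\zeta-Ae_1|\le CA\mu$, and so, by \eqref{grad} and \eqref{equiv},
$$\W(\nabla\psi,\zeta)\le CA^p\mu^2\le Cc^2\le1 .$$

Let $v\in\psi+W^{1,p}_0(B_1)$. We have $\int_{B_1}Z\cdot\nabla(\psi-v)=0$, and $\nabla v=\nabla\psi$ a.e.\ on $\{v=\psi\}$. Therefore
$$\int_{B_1}\big(|\nabla\psi|^p-|\nabla v|^p\big)=\int_{\{v\ne\psi\}}\big(\W(\nabla\psi,\zeta)-\W(\nabla v,\zeta)\big)\le|\{v\ne\psi\}| .$$
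This says that $\psi$ minimizes $J$ for $F(x,t):=\chi_{\{t\ne\psi(x)\}}$. Its gradient is unbounded near the origin.
\end{proof}

\end{document}
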